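\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\one}{\mathbf{1}}

\title{\bf A Short Proof of the Tail Bounds for Queues with Abandonment:\\ One Comparison for All Deviation Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Maguluri proved explicit upper and lower bounds on the stationary tail of a heavily overloaded single-server queue with abandonment, at constant, moderate and large deviations. Their proof combines a Stein method for Wasserstein-$p$ distances with transform estimates and changes of measure. We give a self-contained proof of about two pages that uses only one-variable calculus. The stationary tail is a ratio of two gamma distribution functions, and a monotone density ratio places each of these between two Gaussian tails. The resulting bounds hold at every deviation level and have explicit constants. One sign in the original statement has to be corrected. A separate short argument recovers their tail bounds for join-the-shortest-queue routing and gives an exponential form of state space collapse.
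\end{abstract}

\section{Introduction}

A server that receives more work than it can process still reaches a steady state if its customers are impatient. Service guarantees for such a system concern the probability of an unusually long queue. When the abandonment rate $\gamma$ is small, the centered and scaled queue length $\tilde q$ is approximately Gaussian \cite{WG,JZM}. The limit theorem, however, says nothing about $\PP(\tilde q>a)$ at a given $\gamma$, and far enough out the tail is of Poisson type.

Wang and Maguluri \cite{WM} bounded this probability from both sides on every scale of $a$. For small $a$ they use Wasserstein-$p$ estimates. These rest on the dynamic formulation of optimal transport, a Hermite expansion of the generator, moment bounds and a Laplace estimate of the idle probability. For large $a$ they solve a differential equation for the moment generating function and tilt the measure. This note answers the following question: \emph{can one elementary comparison handle all the scales?}

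\paragraph{Main Contributions} For the single-server queue (SSQ):
\begin{itemize}
\item We prove all four parts of the main theorem of \cite{WM}, stated here as Theorem~\ref{thm:ssq}. The whole proof consists of Lemma~\ref{lem:gamma} and Appendices~\ref{app:sandwich} and~\ref{app:ssq}.
\item The proof also shows that $\PP(\tilde q>a)$ is asymptotic to the Gaussian tail for all $a=o(\gamma^{-1/6})$. In \cite{WM} this range shrinks when the overload is weak.
\end{itemize}
For join-the-shortest-queue (JSQ) routing:
\begin{itemize}
\item We deduce the tail theorem of \cite{WM} from the SSQ comparison. The sub-Weibull term there improves to an exponential one, because we bound an exponential moment of the imbalance between the queues.
\end{itemize}
The two main ingredients have earlier sources. The gamma formula for the stationary law goes back to Palm \cite{Palm,MZ}. Comparing a gamma law with a Gaussian through a monotone density ratio is an idea of Harremo\"es and Tusn\'ady \cite{HT}. We obtain both sides of that comparison, for real shape parameters, from one integral formula, and we show that this suffices for the theorem. The Wasserstein-$p$ estimates of \cite{WM} are neither used nor reproved.

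\paragraph{Organization of the Paper} Section~\ref{sec:model} sets up the models, and Sections~\ref{sec:summary} and~\ref{sec:main} state the results. Section~\ref{sec:approach} gives the comparison and Section~\ref{sec:sketch} outlines its use. Sections~\ref{sec:lit} and~\ref{sec:future} cover earlier work and open questions. The appendices complete the proofs.

\section{Model and Assumptions}\label{sec:model}

\subsection{Modeling and Notation}

The SSQ is the birth--death chain on $\NN=\{0,1,\dots\}$ with birth rate $\lambda$ and death rate $\mu+\gamma k$ in state $k\ge1$. The JSQ system has $n$ queues. Arrivals occur at rate $\lambda$ and join a shortest queue, with ties going to the lowest index. A nonempty queue $i$ loses a job at rate $\mu_i+\gamma q_i$, and $\mu=\sum_i\mu_i$. All rate parameters are positive. Both chains are positive recurrent, since the total population has drift at most $\lambda-\gamma\sum_iq_i$. We write $q$ and $\mathbf q$ for their stationary states. Put
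\[
b=\frac\lambda\gamma,\qquad m=\frac\mu\gamma,\qquad \eps=\frac1{\sqrt b},\qquad \beta=\frac{b-m}{\sqrt b},
\]
\[
\tilde q=\eps\,(q+m-b),\qquad \tilde{\mathbf q}=\eps\,\bigl(n\mathbf q-(b-m)\one\bigr).
\]

\paragraph{Notation} The standard normal density, distribution function and tail are $\varphi$, $\Phi$ and $\Phi^c$. For $s,t>0$ let
\[
H(s,t)=s\ln\frac st-s+t=\int_t^s\ln\frac rt\,dr,\qquad G(s,t)=\operatorname{sgn}(s-t)\sqrt{2H(s,t)}.
\]
We abbreviate $H(s)=H(s,b)$ and $G(s)=G(s,b)$. The function $G(s)$ is increasing.

\subsection{Assumptions}

\begin{assumption}[Heavy overload, as in \cite{WM}]\label{ass}
For some $C>1$ and $\alpha\in[0,1/2)$, we have $\lambda/\mu-1\ge C(\gamma/\mu)^\alpha$.
\end{assumption}

Throughout we impose Assumption~\ref{ass} and $\gamma\le\mu$. Thus $b>m\ge1$ and $\eps\le1$. Also $1-\mu/\lambda\ge m^{-\alpha}/(1+m^{-\alpha})\ge b^{-\alpha}/2$, so $\beta\ge b^{1/2-\alpha}/2$. With $j=1/(1-2\alpha)$, maximizing over $\beta$ gives
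\begin{equation}\label{eq:beta}
\sqrt b\,e^{-\beta^2/2}\le(2\beta)^je^{-\beta^2/2}\le K_\alpha:=(4j/e)^{j/2}.
\end{equation}

\section{Summary and Analogy of Results}\label{sec:summary}

The variable $q+m$ behaves like a Poisson variable of mean $b$. Hence $b$ plays the part of the sample size in Cram\'er's theory for independent sums. The three classical regimes correspond to three approximations of the single function $H(b+a\sqrt b)$.

\begin{center}
\begin{tabular}{lll}
\toprule
Deviation & Range & Behavior as $b\to\infty$\\
\midrule
Constant or nearly constant & $0\le a\ll b^{1/6}$ & $\PP(\tilde q>a)\sim\Phi^c(a)$\\
Moderate & $1\ll a\ll\sqrt b$ & $\ln\PP(\tilde q>a)\sim-a^2/2$\\
Large & $a\gg\sqrt b$ & $\ln\PP(\tilde q>a)\sim-a\sqrt b\,\ln(1+a/\sqrt b)$\\
\bottomrule
\end{tabular}
\end{center}

All three rows follow from the next statement.

\begin{proposition}\label{prop:limit}
Fix $\alpha$ and let $b\to\infty$. If $0\le a=o(b^{1/6})$, then $\PP(\tilde q>a)\sim\Phi^c(a)$. If $a\to\infty$ at any rate, then $\ln\PP(\tilde q>a)\sim-H(b+a\sqrt b)$.
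\end{proposition}

\section{Main Result}\label{sec:main}

\subsection{Tail Bound for the Single Server Queue}

\begin{theorem}[{cf.\ \cite[Section 4.1]{WM}}]\label{thm:ssq}
Suppose that Assumption~\ref{ass} holds and $\gamma\le\min\{\mu,e^{-2}\}$. Let $D=(4+K_\alpha)/\sqrt\lambda$. For $a>0$ put
\[
p=\ln\frac1{\sqrt\gamma}+\frac{a^2}2,\qquad \Delta=8\sqrt{b+a\sqrt b},\qquad y=a\sqrt b+\frac\Delta2 .
\]
\begin{enumerate}[label=(\alph*)]
\item If $\gamma\le4/a^6$, then
\[
|\PP(\tilde q>a)-\Phi^c(a)|\le De^{2+6/\sqrt\lambda}\,\sqrt\gamma\,p\,e^{-a^2/2}.
\]
\item For every $a>0$,
\begin{gather*}
|\PP(\tilde q>a)-\Phi^c(a)|\le D\sqrt\gamma\,p\,\exp\Bigl\{-\frac{a^2}2\Bigl(1-\frac{D\sqrt\gamma\,p}{a}\Bigr)\Bigr\},\\
\PP(\tilde q>a)\ge L:=\exp\Bigl\{-\frac{a^2}2-\Delta\ln\Bigl(1+\frac yb\Bigr)+\frac{\Delta^2}{8b}-\frac{y^3}{3b^2}\Bigr\}.
\end{gather*}
\item For every $U>0$ and $a\le U/\sqrt\gamma$,
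\[
L\le\PP(\tilde q>a)\le\min\Bigl\{\exp\Bigl(-\frac{a^2}{2+2U/(3\sqrt\lambda)}\Bigr),\ \exp\Bigl(-\frac{a^2}2+\frac{a^3}{6\sqrt b}\Bigr)\Bigr\}.
\]
\item For every $a>0$,
\[
\exp\Bigl\{y-(b+a\sqrt b+\Delta)\ln\Bigl(1+\frac yb\Bigr)\Bigr\}\le\PP(\tilde q>a)\le\exp\Bigl\{a\sqrt b-(b+a\sqrt b)\ln\Bigl(1+\frac a{\sqrt b}\Bigr)\Bigr\}.
\]
If $a\ge\lambda/\sqrt\gamma$, the right side is at most $\exp\bigl\{-\frac{\sqrt\lambda}4\frac a{\sqrt\gamma}\ln(1+a\sqrt\gamma)\bigr\}$.
\end{enumerate}
\end{theorem}

\paragraph{Relation to the Original Statement} The conditions on $\gamma$ in \cite{WM} imply ours. Parts (b)--(d) are stated there on three windows of $a$, which our ranges contain when $U$ is chosen to match the upper end of the window for (c). The constants are our own explicit ones: $D$, $2+2U/(3\sqrt\lambda)$ and $4$ take the places of $D_{1,\lambda,\mu}$, $2e^2D_{2,\lambda,\mu}$ and $2eD_{3,\lambda,\mu}$, and the constant in (a) takes the place of $D'_{1,\lambda,\mu}$. The original upper bounds have extra nonnegative summands or prefactors larger than $1$, and the original lower bounds have a factor $2/3$. We do not need these. Two misprints require comment.
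\begin{enumerate}[label=(\roman*)]
\item The term $\Delta\ln(1+y/b)$ in $L$ is printed in \cite{WM} with a plus sign, and that version is false. For fixed $a$ and $b\to\infty$ it tends to $\frac23e^{-a^2/2+8a+40}$, whereas $\PP(\tilde q>a)\to\Phi^c(a)<e^{-a^2/2}$. The derivation in \cite{WM} starts with the minus sign and loses it between two lines.
\item The second upper bound in (c) is printed with exponent $-a^2/(2b)+a^3/(2b^2)$, while its derivation gives $-a^2/2+a^3/(2\sqrt b)$. Our bound implies the latter. Applied at the level $a/\sqrt b\le a$, it also implies the former.
\end{enumerate}

\subsection{Tail Bounds for Join-the-Shortest-Queue}

This subsection and the next are not needed for Theorem~\ref{thm:ssq}. Define
\[
\kappa=\lambda-\mu+n\min_i\mu_i\in(0,\lambda],\qquad \theta=\frac{\kappa}{24n^3\lambda},\qquad M=\frac{2n(n+3)\lambda}{\kappa},
\]
\[
\eta_0=\Phi^c(\beta/2-\eps)+Me^{-\theta\beta^2/2},\qquad \eta=\Phi^c(\beta)+m\eta_0 .
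\]

\begin{theorem}\label{thm:jsq}
Let $\bphi$ be a unit vector and $a>0$. Write $\sigma=|\langle\bphi,\one\rangle|$ and $P_a=\PP(\langle\tilde{\mathbf q},\bphi\rangle>a)$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma>0$, put $z=a/\sigma$, $u=\frac{\eps}{\theta\sigma}\bigl(\ln\frac1\eps+\frac{z^2}2\bigr)$ and $d=u+\eps(2+(z+u)^2)$. Then
\[
|P_a-\Phi^c(z)|\le(d+M\eps)\,e^{-z^2/2+zd}+\eta .
\]
\item With $t=a/(2\sqrt n)$,
\[
P_a\le2\exp\Bigl(-\frac{t^2}{4+2\eps t}\Bigr)+\frac{3M}\theta\exp\Bigl(-\frac{\theta t}{2\eps}\Bigr).
\]
\item If $\sigma=0$, then $P_a\le Me^{-\theta a/\eps}$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:recover} derives from this the four bounds of \cite[Section 4.3]{WM}, for small $\gamma$ and with different constants.

\subsection{State Space Collapse for JSQ}

Let $S=\sum_iq_i$, $w_i=nq_i-S$ and $R=\sum_i|w_i|$. Thus $R/n$ is the $\ell^1$ norm of the component of $\mathbf q$ orthogonal to $\one$.

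\begin{theorem}\label{thm:ssc}
We have $\EE e^{\theta R}\le M$ and $\PP(\min_iq_i=0)\le\eta_0$.
\end{theorem}

Both bounds address questions raised in \cite[Section 8]{WM}. That paper bounds the $L^p$ norm of the orthogonal component by $O(p^2)$, and the idle probability by a quantity exponential in $-\beta$.

\section{Our Approach}\label{sec:approach}

\subsection{Gamma versus Gaussian}

We use one elementary principle. If the ratio $f/g$ of two probability densities, or mass functions, is nondecreasing, then $f-g$ can change sign only from negative to positive. So the distribution function of $f$ lies below that of $g$.

Let $F(s)=\Gamma(s)^{-1}\int_0^bt^{s-1}e^{-t}\,dt$ be the gamma distribution function of shape $s$, evaluated at $b$.

\begin{lemma}\label{lem:gamma}
For every real $s>0$, we have $F(s+\frac12)\le\Phi^c(G(s))\le F(s)$.
\end{lemma}

\begin{proof}
Since $\partial_s^2H(s,t)=1/s$, Taylor's formula at $s=t$ gives
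\begin{equation}\label{eq:J}
G(s,t)=(s-t)\sqrt{J(s,t)},\qquad J(s,t)=\int_0^1\frac{2v\,dv}{vt+(1-v)s}.
\end{equation}
Fix $s$. From $G\,\partial_tG=\partial_tH=(t-s)/t$ we get $\partial_tG=-1/(t\sqrt J)$. Moreover $G$ runs from $+\infty$ to $-\infty$ as $t$ runs over $(0,\infty)$. Hence $t\mapsto\Phi^c(G(s,t))$ is a distribution function. Its density $\varphi(G)/(t\sqrt J)$ is proportional to
\[
t^{s-1}e^{-t}\cdot J^{-1/2}\;=\;t^{s-1/2}e^{-t}\cdot(tJ)^{-1/2}.
\]
By \eqref{eq:J}, $J$ decreases in $t$ and $tJ$ increases in $t$. The density therefore has an increasing ratio to the gamma density of shape $s$, and a decreasing ratio to that of shape $s+\frac12$. Compare the three distribution functions at $t=b$.
\end{proof}

\subsection{One Comparison for All Deviations}

For the queue, the lemma takes the following form.

\begin{proposition}\label{prop:sandwich}
Let $x=b+a\sqrt b$ and $d_a=\eps(2+a^2)$. Then
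\begin{align}
\Phi^c(G(x+1))\le\PP(\tilde q>a)&\le\Phi^c(G(x-\tfrac12))/\Phi(\beta)&&(a\ge-\beta),\label{eq:sharp}\\
\Phi^c(a+\eps)\le\PP(\tilde q>a)&\le\Phi^c(a-d_a)/\Phi(\beta)&&(a\in\mathbb R),\label{eq:gauss}\\
\PP(\tilde q>a)&\le e^{-H(x)}&&(a\ge0).\label{eq:exp}
\end{align}
\end{proposition}

The boundary at $q=0$ enters only through the factor $\Phi(\beta)\in[\frac12,1]$, which does not depend on $a$. This is why $\alpha$ does not restrict the deviation level.

\section{Proof Sketch}\label{sec:sketch}

\subsection{Single Server Queue}
Detailed balance gives $\PP(q\ge k)=F(m+k)/F(m)$, and Lemma~\ref{lem:gamma} turns this into \eqref{eq:sharp}. Linearizing $G$ gives \eqref{eq:gauss}, and multiplying the balance ratios gives \eqref{eq:exp}. Each display then does one job in Theorem~\ref{thm:ssq}: \eqref{eq:gauss} gives the two error bounds, \eqref{eq:exp} the upper bounds in (c) and (d), and \eqref{eq:sharp} the lower bounds.

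\subsection{Join-the-Shortest-Queue}
The total $S$ obeys the SSQ balance equations up to a term for idle servers. It therefore dominates $q$ stochastically, so the two tails differ by at most the difference of the means. That difference is at most $m$ times the idle probability. An idle server forces $R\ge S$, which is rare because $S$ is typically large and $R$ has an exponential moment.

\section{Literature Review}\label{sec:lit}

\paragraph{Queues with Abandonment} The closest work is \cite{WM}, to which the tail theorems are due. We know of no other proof of them. The diffusion limit is in Ward and Glynn \cite{WG}, and its JSQ counterpart is in Jhunjhunwala, Zubeldia and Maguluri \cite{JZM}. Mandelbaum and Zeltyn \cite{MZ} give an account of Palm's incomplete gamma formulas. Daw and Pender \cite{DP} approximate Erlang-A queues by shifted Poisson variables. Stein's method gives error bounds for Erlang-A in \cite{BDF} and moderate deviations for Erlang-C in \cite{BDFang}.

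\paragraph{Gaussian Bounds for Gamma and Poisson Tails} Inequalities in terms of the signed root $G$ go back at least to Alfers and Dinges \cite{AD}. Zubkov and Serov \cite{ZS} gave a complete proof for the binomial law, and Short \cite{Short} derived the Poisson case from it. The right inequality of Lemma~\ref{lem:gamma} is \cite[Theorem 6]{HT}. The left inequality, for integer $s$ and with shift $1$, is the other half of the Poisson inequality in \cite{HT,Short}. We need real shapes because $\mu/\gamma$ need not be an integer, and we claim no priority for the shift $\frac12$. Harremo\"es \cite{Har} derives related monotonicity properties from an integral formula for the divergence. Janssen, van Leeuwaarden and Zwart \cite{JLZ} applied the same signed root to the Erlang B formula.

\paragraph{State Space Collapse} The proof of Theorem~\ref{thm:ssc} follows Hajek's exponential drift method \cite{Hajek}, which Eryilmaz and Srikant \cite{ES} used for JSQ without abandonment. He, Wei and Xu \cite{HWX} use an argument of this type for matching systems with abandonment. In our setting the jump rates are unbounded, and we control them by dominating $S$ with a Poisson variable.

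\section{Future Directions}\label{sec:future}
\begin{enumerate}
\item Our proof relies on unit jumps and linear death rates, whereas the Stein framework of \cite{WM} is designed for more general chains. Is there an equally short argument for batch arrivals?
\item Theorem~\ref{thm:jsq} does not identify the JSQ rate function when $a$ is of order $\sqrt b$. On that scale the imbalance between the queues may contribute.
\end{enumerate}

\appendix

\section{Proof for Proposition~\ref{prop:sandwich}: The Comparison}\label{app:sandwich}

Let $X=q+m$, so that $\{\tilde q>a\}=\{X>x\}$. On the lattice $m+\NN$, detailed balance reads
\begin{equation}\label{eq:db}
s\,\PP(X=s)=b\,\PP(X=s-1)\qquad(s>m).
\end{equation}
If $a\ge-\beta$, then $x\ge m$. In that case let $x'$ be the lattice point in $(x,x+1]$.

\paragraph{Proof of \eqref{eq:sharp}} By \eqref{eq:db}, $\PP(X=s)$ is proportional to $e^{-b}b^s/\Gamma(s+1)$. Integration by parts shows that this equals $F(s)-F(s+1)$. Since $F(s)\to0$ as $s\to\infty$, the sum telescopes:
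\[
\PP(X>x)=F(x')/F(m).
\]
By Lemma~\ref{lem:gamma} and the monotonicity of $G$,
\[
\Phi^c(G(x+1))\le F(x')\le\Phi^c(G(x-\tfrac12)),\qquad \Phi^c(G(m))\le F(m)\le1 .
\]
Finally $G(m)\le-\beta$, because $J(m,b)\ge1/b$ in \eqref{eq:J}.

\paragraph{Proof of \eqref{eq:gauss}} For $a<-\beta$ the probability is $1$ and both bounds are trivial, so let $a\ge-\beta$. For $r>-\sqrt b$, \eqref{eq:J} gives $G(b+r\sqrt b)=r\sqrt{J_r}$, where $J_r=bJ(b+r\sqrt b,b)$ satisfies
\[
1-J_r=\eps r\int_0^1\frac{2v(1-v)\,dv}{1+(1-v)\eps r}.
\]
The denominator is at least $v$, so the integral lies in $[0,1]$. Since $r-r\sqrt{J_r}=r(1-J_r)/(1+\sqrt{J_r})$, we get
\[
r-\eps r^2\le G(b+r\sqrt b)\le r .
\]
Taking $r=a+\eps$ gives $G(x+1)\le a+\eps$. Taking $r=a-\eps/2$ and using $-\eps a\le1$ gives
\[
G(x-\tfrac12)\ge a-\eps\bigl(\tfrac12+a^2-\eps a+\tfrac{\eps^2}4\bigr)\ge a-d_a .
\]
Insert both into \eqref{eq:sharp}.

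\paragraph{Proof of \eqref{eq:exp}} For a lattice point $s>m$, summing \eqref{eq:db} from $s$ upward gives $\PP(X\ge s)\le(b/s)\,\PP(X\ge s-1)$. Multiply over the lattice points in $(b,x']$. As $\ln(r/b)$ is nonnegative and increasing for $r\ge b$,
\[
-\ln\PP(X>x)\ge\sum_{b<s\le x'}\ln\frac sb\ge\int_b^{x}\ln\frac rb\,dr=H(x).\tag*{$\square$}
\]

\section{Proof for the Single Server Queue}

\subsection{Proof for Theorem~\ref{thm:ssq}: SSQ Tail Bound}\label{app:ssq}

As before, $x=b+a\sqrt b$.

\paragraph{Error bounds in (a) and (b)} For $a,d\ge0$ we have $\varphi\le\varphi(a)e^{ad}$ on $[a-d,a+d]$. Hence
\begin{equation}\label{eq:shift}
|\Phi^c(a\pm d)-\Phi^c(a)|\le d\,\varphi(a)\,e^{ad}.
\end{equation}
Take $d=d_a\ge\eps$. By \eqref{eq:gauss} and $\Phi(\beta)\ge\frac12$,
\[
\Phi^c(a+d)-\Phi^c(a)\le\PP(\tilde q>a)-\Phi^c(a)\le2\bigl[\Phi^c(a-d)-\Phi^c(a)+\Phi^c(a)\Phi^c(\beta)\bigr].
\]
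Now \eqref{eq:shift}, the bound $\Phi^c(r)\le\frac12e^{-r^2/2}$ for $r\ge0$, and \eqref{eq:beta} give
\[
|\PP(\tilde q>a)-\Phi^c(a)|\le(d+K_\alpha\eps)\,e^{-a^2/2+ad}.
\]
Since $\gamma\le e^{-2}$, we have $p\ge1$ and $d\le2\eps p$. So $d+K_\alpha\eps\le D\sqrt\gamma\,p$ and $ad\le aD\sqrt\gamma\,p/2$, which is the error bound in (b). If $\gamma\le4/a^6$, then $a\le1+a^3$ gives $ad\le2\eps+3\eps a^3\le2+6/\sqrt\lambda$. This proves (a).

\paragraph{Upper bounds in (c) and (d)} The first upper bound in (d) is \eqref{eq:exp} written out. Jensen's inequality in \eqref{eq:J}, for the probability measure $2v\,dv$, gives
\[
H(x)\ge\frac{a^2}{2+2\eps a/3}\ge\frac{a^2}2-\frac{\eps a^3}6 .
\]
Both upper bounds in (c) follow, since $\eps a\le U/\sqrt\lambda$ there. Concavity of the logarithm gives $H(x)\ge\frac12a\sqrt b\,\ln(1+\eps a)$. If $a\sqrt\gamma\ge\lambda$, then $(1+\eps a)^2\ge1+a^2\gamma/\lambda\ge1+a\sqrt\gamma$. This proves the last claim in (d).

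\paragraph{Lower bounds in (b), (c) and (d)} Since $x\ge1$, the point $b+y=x+4\sqrt x$ lies in $[x+1,5x]$. Put $\ell=\ln(1+y/b)$ and $z=G(b+y)\ge0$. Then
\[
z^2=2(b+y)(\ell-1+e^{-\ell})\le5x\ell^2,\qquad \sqrt x\,\ell\ge\sqrt x\ln(1+4/\sqrt x)\ge\ln5>1 .
\]
Therefore $z+\frac32\le(\sqrt5+\frac32)\sqrt x\,\ell\le\Delta\ell/2$. By \eqref{eq:sharp},
\[
\PP(\tilde q>a)\ge\Phi^c(z)\ge\varphi(z+1)\ge e^{-z^2/2-z-3/2}\ge e^{-H(b+y)-\Delta\ell/2}=e^{y-(b+a\sqrt b+\Delta)\ell}.
\]
This is the lower bound in (d). It is at least $L$. Indeed, $\ln(1+r)\le r-r^2/2+r^3/3$ and $\ln(1+r)\le r$ for $r\ge0$, so
\[
y-b\ell-a\sqrt b\,\ell\ge\frac{y^2}{2b}-\frac{y^3}{3b^2}-\frac{ay}{\sqrt b}=-\frac{a^2}2+\frac{\Delta^2}{8b}-\frac{y^3}{3b^2}.
\]
The proof of Theorem~\ref{thm:ssq} is complete. \hfill$\square$

\subsection{Proof for Proposition~\ref{prop:limit}: Limits}

The Gaussian hazard rate satisfies $\varphi(r)/\Phi^c(r)\le1+|r|$. So \eqref{eq:gauss} gives
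\[
\Bigl|\ln\frac{\PP(\tilde q>a)}{\Phi^c(a)}\Bigr|\le d_a(1+a+d_a)-\ln\Phi(\beta),
\]
which tends to $0$ if $0\le a=o(b^{1/6})$. Now let $a\to\infty$. The bound $H(x)\ge\frac12a\sqrt b\ln(x/b)$ shows that $H(x)\to\infty$ and that $H(x+1)-H(x)\le\ln((x+1)/b)=o(H(x))$. The second claim follows from $\varphi(G(x+1)+1)\le\PP(\tilde q>a)\le e^{-H(x)}$. \hfill$\square$

\section{Proof for Join-the-Shortest-Queue}

Here $q$ denotes the SSQ with the same $\lambda,\mu,\gamma$, and $\tilde S=\eps(S+m-b)$. Let $I=\gamma^{-1}\sum_i\mu_i1_{\{q_i=0\}}\in[0,m]$. Equating the stationary flows between the levels $S=k-1$ and $S=k$ gives
\begin{equation}\label{eq:cut}
b\,\PP(S=k-1)=\EE[S+m-I;\,S=k]\qquad(k\ge1).
\end{equation}
Thus $b/(k+m)\le\PP(S=k)/\PP(S=k-1)\le b/k$. By the ratio principle of Section~\ref{sec:approach},
\begin{equation}\label{eq:order}
q\le_{\rm st}S\le_{\rm st}\mathrm{Poisson}(b).
\end{equation}
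In particular, \eqref{eq:gauss} gives
\begin{equation}\label{eq:left}
\PP(\tilde S\le-t)\le\Phi^c(t-\eps)\qquad(t\in\mathbb R).
\end{equation}

\subsection{Proof for Theorem~\ref{thm:ssc}: State Space Collapse}

Let $\mathcal L$ be the generator and $\vartheta=2n\theta$, so that $\vartheta n^2=\kappa/(12\lambda)\le1/12$. Fix $i$ and put $V=e^{\vartheta w_i}$. A jump changes $w_i$ by at most $n$, and the total jump rate is at most $2\lambda+\gamma S$. Since $e^r-1\le r+r^2$ for $|r|\le1$,
\[
\vartheta^{-1}\mathcal LV\le V\,\mathcal Lw_i+\vartheta n^2(2\lambda+\gamma S)V.
\]
If $w_i>0$, then queue $i$ is nonempty and is not a shortest queue, so
\[
\mathcal Lw_i\le-n\mu_i-\lambda+\mu-\gamma w_i\le-\kappa .
\]
If $w_i\le0$, then $V\le1$ and $\mathcal Lw_i\le n\lambda+\gamma S$. In both cases $V\mathcal Lw_i\le-\kappa V+(n+1)\lambda+\gamma S$. Next, $V\le e^{S/2}$ and $(S-4b)^+\le e^{(S-4b)/2}$, so $SV\le4bV+e^{S-2b}$. Together these give
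\[
\vartheta^{-1}\mathcal LV\le-\frac\kappa2V+(n+1)\lambda+\gamma S+\gamma e^{S-2b}.
\]
By \eqref{eq:order}, $\gamma\EE S\le\lambda$ and $\EE e^{S-2b}\le e^{(e-3)b}\le1$. Also $(2\lambda+\gamma S)V$ is integrable, so $\EE\mathcal LV=0$. Hence $\EE V\le2(n+3)\lambda/\kappa=M/n$. Since $\sum_iw_i=0$, we have $R\le2n\max_iw_i$, and so $\EE e^{\theta R}\le\sum_i\EE e^{\vartheta w_i}\le M$.

If $q_i=0$, then $R\ge|w_i|=S$. So whenever some queue is empty, either $\tilde S\le-\beta/2$ or $R\ge(b-m)/2\ge\beta^2/2$. The second claim follows from \eqref{eq:left} and Markov's inequality. \hfill$\square$

\subsection{Proof for Theorem~\ref{thm:jsq}: JSQ Tail Bounds}

We have $\tilde{\mathbf q}=\tilde S\one+\eps\mathbf w$. Hence
\begin{equation}\label{eq:decomp}
\bigl|\langle\tilde{\mathbf q},\bphi\rangle-\langle\one,\bphi\rangle\tilde S\bigr|\le\eps R,\qquad \PP(R\ge r)\le Me^{-\theta r}.
\end{equation}
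This already proves (iii).

\paragraph{Part (i)} Summing \eqref{eq:cut}, and noting that $I=m$ when $S=0$, gives $\EE S=b-m+\EE I$. The case $n=1$ gives $\EE q\ge b-m$. Therefore
\[
\sum_{k\ge0}\bigl[\PP(S>k)-\PP(q>k)\bigr]=\EE S-\EE q\le\EE I\le m\eta_0 .
\]
Every term is nonnegative by \eqref{eq:order}, so every term is at most $m\eta_0$. Also \eqref{eq:gauss} implies $\PP(\tilde q>t)\le\Phi^c(t-d_t)+\Phi^c(\beta)$. We conclude that, for all real $t$,
\[
\Phi^c(t+d_t)-\eta\le\PP(\pm\tilde S>t)\le\Phi^c(t-d_t)+\eta .
\]
The case of the minus sign follows from that of the plus sign by taking complements, because the bounds are continuous in $t$ and $d_{-t}=d_t$. Apply this at $t=z\pm u$. By \eqref{eq:decomp}, $\PP(\eps R\ge\sigma u)\le M\eps e^{-z^2/2}$, and so
\[
\Phi^c(z+d)-\eta-M\eps e^{-z^2/2}\le P_a\le\Phi^c(z-d)+\eta+M\eps e^{-z^2/2}.
\]
Now use \eqref{eq:shift}.

\paragraph{Part (ii)} Let $T_k=\PP(S\ge k)$. Sum \eqref{eq:cut} from $k\ge1$ upward, and recall that $I>0$ forces $R\ge S$. This gives $(k+m)T_k\le bT_{k-1}+mMe^{-\theta k}$. Put $h=t\sqrt b$ and $\rho=(1+h/(2b))^{-1}$. For $k>b-m+h/2$ it follows that
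\[
T_k\le\rho\,T_{k-1}+Me^{-\theta k}.
\]
Iterate over all such $k$ up to $\lfloor b-m+h\rfloor+1$. There are at least $h/2$ of them, and each exceeds $h/2$. Using $\ln(1+r)\ge r/(1+r)$, we obtain
\[
\PP(\tilde S>t)\le\rho^{h/2}+\frac{Me^{-\theta h/2}}{1-e^{-\theta}}\le\exp\Bigl(-\frac{t^2}{4+2\eps t}\Bigr)+\frac{2M}\theta e^{-\theta t/(2\eps)}.
\]
On the other side, \eqref{eq:left} gives $\PP(-\tilde S>t)\le\Phi^c(t-1)\le2e^{-t^2/4}$. Since $\sigma\le\sqrt n$, \eqref{eq:decomp} gives $P_a\le\max_\pm\PP(\pm\tilde S>t)+Me^{-\theta a/(2\eps)}$, and (ii) follows. \hfill$\square$

\subsection{Recovering the Original JSQ Statement}\label{app:recover}

Fix the service rates and let $\lambda$ stay bounded. Then $\theta$, $M$ and $\eps/\sqrt\gamma$ are bounded away from $0$ and $\infty$. Below, $B$ and $c$ are positive constants independent of $\gamma$, $a$ and $\bphi$. The labels (a)--(d) refer to the theorem in \cite[Section 4.3]{WM}.

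\paragraph{Parts (a) and (b)} Fix $\delta\in(0,1/2-\alpha)$ and a direction with $\sigma>0$, and let $z\le\gamma^{-\delta}$. Since $\beta\ge b^{1/2-\alpha}/2$, for small $\gamma$ we have $\eta\le\eps e^{-z^2/2}$ and $u\le1+z$. With $p=\ln(1/\sqrt\gamma)+z^2/2$, Theorem~\ref{thm:jsq}(i) becomes
\[
|P_a-\Phi^c(z)|\le\frac{B\sqrt\gamma\,p}\sigma\exp\Bigl(-\frac{z^2}2+\frac{B\sqrt\gamma\,p\,z}\sigma\Bigr).
\]
Parts (a) and (b) have the larger prefactor $p^2$ and a smaller range, of order at most $\gamma^{-\min\{1/4-\alpha/2,\,1/6\}}$. In (a) the level is fixed, so the correction in our exponent tends to $0$. In (b) we have $a\ge2$, so $z^3/\sigma\le nz^6/8$. Our correction is then at most a constant times $\sqrt\gamma\,(z^6+z^2\ln^2(1/\sqrt\gamma)/a)$, which is the correction allowed there.

\paragraph{Parts (c) and (d)} Theorem~\ref{thm:jsq}(ii) gives $P_a\le B\exp(-c\min\{a^2,a/\sqrt\gamma\})$. Part (c) asks only for the exponent $\min\{a^2,(a/\sqrt\gamma)^{1/2}\}$. In its range this is at least a fixed positive power of $1/\gamma$, so for small $\gamma$ the factor $B$ is absorbed by halving $c$. Finally, once $a/\eps\ge\max\{1,2\theta^{-1}\ln M\}$, Theorem~\ref{thm:jsq}(iii) gives $P_a\le\exp(-\frac\theta2\sqrt{a/\eps})$. This is part (d).

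\end{document}
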